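\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Surfaces of K\"ahler rank one]{A short proof of the Chiose--Toma theorem
on surfaces of K\"ahler rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiose and Toma proved that a non-K\"ahler, non-elliptic compact complex surface
with a non-zero closed positive $(1,1)$-form either is birational to a Hopf
surface of K\"ahler rank $1$, or has a non-constant positive automorphic
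pluriharmonic function on a cyclic covering. We give a new proof, which obtains
the first alternative from an elementary $L^2$ estimate and the second from a
Dirichlet problem. The birational invariance of the K\"ahler rank follows.
\end{abstract}

\maketitle

\section*{Introduction}

The K\"ahler rank of Harvey and Lawson \cite{HL} sorts compact complex surfaces
by their supply of smooth closed positive $(1,1)$-forms. K\"ahler surfaces have
rank $2$. Any other surface has rank $1$ if the common zeros of these forms lie
in a proper analytic subset, and rank $0$ if they do not.

Harvey and Lawson asked whether the rank is a birational invariant. Chiose and
Toma \cite{CT} showed that it is, by means of a classification theorem. To a
non-zero closed positive form on a non-K\"ahler, non-elliptic surface they attach
a number $I\ge0$. If $I>0$, the minimal model is a Hopf surface of K\"ahler
rank $1$. If $I$ always vanishes, a cyclic covering carries a non-constant,
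positive, multiplicatively automorphic pluriharmonic function. Brunella \cite{Br}
then identified the surfaces of the second kind as the possibly blown-up Inoue
surfaces.

For $I>0$ the proof in \cite{CT} combines Buchdahl's Nakai--Moishezon criterion
\cite{Bu2}, the compactification of hyperconcave ends \cite{MD}, an argument of
Ornea and Verbitsky, two results of Kato, and Nakamura's work on curves on class
$VII$ surfaces. For $I=0$ it glues pluriharmonic functions, after studying a
foliation and the way level sets separate the surface. A local approach to
birational invariance was later pursued by Chiose \cite{Ch}; it yields forms of
class $C^1$. One could also go through the full classification of class $VII$
surfaces, using the recent proof of the global spherical shell conjecture
\cite{OA,Li}, but this route is far longer.

The proof given here uses none of these results. Both cases rest on the fact that
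a real $(1,1)$-form of trace zero on a Hermitian surface has non-positive square.
When $I>0$, this gives H\"ormander's estimate on the cyclic covering although no
K\"ahler metric is at hand. We obtain automorphic holomorphic $2$-forms, and these
force the minimal model to have $b_2=0$ and to contain a curve. When $I=0$, the
same fact shows that the solutions of a Dirichlet problem are pluriharmonic.

Several of the ideas are borrowed. The potential $\varphi$ comes from \cite{To},
and the division into two cases from \cite{CT}. The duality argument and the use
of peak sections go back to H\"ormander \cite{Ho}, and the integration by parts in
Lemma~\ref{estimate} is of the kind used by Siu \cite{Si}. Gauduchon metrics are
combined with the sign of trace-free forms in the work of Buchdahl \cite{Bu1} and
Lamari \cite{La}. Holomorphic sections of exponential growth on the cyclic
covering are central to \cite{OA,Li}, where they come from index theory, and
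eigenvectors of the deck transformation appear in \cite{Li}. We find ours by a
translation argument in the style of Shnol's theorem. The Dirichlet argument
adapts one known for K\"ahler metrics \cite{GR,NR,We}, and the final use of extreme
points is classical for harmonic functions on coverings \cite{Ma,LS}.

\section{Preliminary facts}

Surfaces are connected, forms are smooth unless said otherwise, and positive
$(1,1)$-forms are allowed to degenerate. We put
$d^c=\frac i2(\db-\partial)$, so that $dd^c=i\partial\db$.

Let $B(X)$ be the set of points of a compact non-K\"ahler surface $X$ at which some
closed positive $(1,1)$-form is non-zero. Then $X$ has \emph{K\"ahler rank $1$} if
$B(X)$ contains a non-empty Zariski open set (see \cite{To} and
Remark~\ref{convention}). This holds when $X$ is elliptic, as one sees by pulling
back an area form from the base. The other non-K\"ahler surfaces have $b_1=1$ and
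no non-constant meromorphic functions. As in \cite{CT}, we reserve the name
\emph{class $VII$} for them. We use the following classical facts about such a
surface $X$.

\begin{itemize}
\item[(A)] There is no non-zero holomorphic $1$-form on $X$, the map
$H^1(X,\CC)\to H^1(X,\mathcal O)$ is bijective, the intersection form on
$H^2(X,\RR)$ is negative definite, and $K_X^2=-b_2(X)$ \cite{BHPV}.
\item[(B)] There is a Hermitian form $\Omega>0$ on $X$ with $dd^c\Omega=0$
\cite{Ga}.
\item[(C)] If $b_2(X)=0$ and $X$ contains a curve, then $X$ is a Hopf surface
\cite[Theorem 34]{Ko}.
\item[(D)] A Hopf surface has a finite unramified covering
$(\CC^2\setminus\{0\})/\langle G\rangle$, where
$G(z,w)=(az+\mu w^m,bw)$, $0<|a|\le|b|<1$ and $(a-b^m)\mu=0$ \cite{Ko}.
If $\mu\ne0$, every closed positive $(1,1)$-current on this covering is a multiple
of the curve $\{w=0\}$ \cite[Theorem 69]{HL}.
\end{itemize}

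\begin{remark}\label{hopf}
If $\mu=0$ in (D), the Hopf surface has K\"ahler rank $1$
(cf.\ \cite[Theorem 58]{HL}). Indeed, $h=\log|b|\log|z|-\log|a|\log|w|$ is
$G$-invariant, is pluriharmonic without critical points off the axes, and tends to
$\pm\infty$ along them. The forms $\chi(h)\,i\partial h\wedge\db h$, with
$0\le\chi\in C_c^\infty(\RR)$, are thus smooth, closed and positive, and have no
common zero off the axes. It suffices to push them forward by the finite covering.
\end{remark}

Fix $\Omega$ as in (B). The trace $\Lambda\beta$ of a $(1,1)$-form is defined by
$\beta\wedge\Omega=(\Lambda\beta)\,\Omega^2$. If $\beta$ is real, with eigenvalues
$b_1,b_2$ relative to $\Omega$, then $\Lambda\beta=(b_1+b_2)/2$ and
$\beta\wedge\beta=b_1b_2\,\Omega^2$. Separating real and imaginary parts, we get for
every complex $(1,1)$-form
\begin{equation}\label{amgm}
\beta\wedge\bar\beta\le|\Lambda\beta|^2\,\Omega^2,
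\quad\text{with equality only where }\beta=(\Lambda\beta)\,\Omega .
\end{equation}

Let $\tX\to X$ be the connected $\ZZ$-covering given by $b_1(X)=1$, let $g$ generate
its deck group, and choose a smooth real function $\tau$ on $\tX$ with
$\tau\circ g=\tau+1$. Forms on $X$ are identified with $g$-invariant forms on $\tX$.

Now let $\omega\ne0$ be a closed positive $(1,1)$-form on $X$. As
$\omega\wedge\omega\ge0$, (A) shows that $\omega$ is exact and
$\omega\wedge\omega=0$. Write $\omega=d(\beta+\bar\beta)$ with $\beta$ of type
$(0,1)$. Then $\db\beta=0$, so (A) gives $\beta=\db(c\tau+f)$ with $c\in\CC$ and
$f\in C^\infty(X,\CC)$. Hence $\omega=i\partial\db\varphi$ for
$\varphi=2\im(c\tau+f)$. The constant $\varphi\circ g-\varphi$ is not zero, by the
maximum principle on $X$. After rescaling $\omega$, and inverting $g$ if necessary,
we have
\[
\omega=i\partial\db\varphi,\qquad \varphi\circ g=\varphi+1 .
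\]
In particular $\varphi:\tX\to\RR$ is proper and $d\varphi$ is bounded. Set
\[
I=\int_X i\partial\varphi\wedge\db\varphi\wedge\omega\ \ge 0 .
\]
This is the integral $\int_X i\gamma^{1,0}\wedge\gamma^{0,1}\wedge\omega$ of
\cite{CT}, since by (A) the only $(0,1)$-form with $\partial\gamma^{0,1}=\omega$ is
$\gamma^{0,1}=i\db\varphi$. Rescaling $\omega$ does not affect whether $I$ vanishes.

Finally, let $Y$ be the minimal model of $X$ and $\tY$ its $\ZZ$-covering. The map
$\tX\to\tY$ is an isomorphism outside a discrete subset of $\tY$. By Hartogs'
theorem, holomorphic forms and pluriharmonic functions on $\tX$ descend to $\tY$.

\section{The case $I>0$}

\begin{thm}[Chiose--Toma]\label{positive}
If a class $VII$ surface $X$ carries a closed positive $(1,1)$-form with $I>0$, then
its minimal model is a Hopf surface of K\"ahler rank $1$.
\end{thm}

We first establish the $L^2$ estimate. Let $\psi$ be any smooth plurisubharmonic
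function on $\tX$, and put
\[
\partial_\psi=\partial+\partial\psi\wedge{},\qquad D=\partial_\psi+\db,\qquad
Pf=\Lambda(i\partial_\psi\db f).
\]
Thus $D$ is the Chern connection of the trivial line bundle with metric $e^\psi$,
and $D^2=-\partial\db\psi\wedge{}$. We normalize pointwise norms by
$|\alpha|^2=|\bar\alpha|^2=\Lambda(i\bar\alpha\wedge\alpha)$ in type $(0,1)$, and by
$|s|^2\Omega^2=s\wedge\bar s$ in types $(2,0)$ and $(0,2)$. Forms of type $(2,1)$
get the norm dual to that of $(0,1)$-forms, and
$|Df|^2=|\partial_\psi f|^2+|\db f|^2$. We write $\|\cdot\|_\psi$ and
$(\cdot,\cdot)_\psi$ for the $L^2$ norm and product with respect to $e^\psi\Omega^2$.

\begin{lemma}\label{dense}
The space $P(C_c^\infty(\tX))$ is dense in $L^2(\tX,e^\psi\Omega^2)$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(\tX)$ the product rule gives
\[
e^{-\psi}\Lambda\, i\partial\db(|f|^2e^\psi)
=2\re(\bar f\,Pf)+|Df|^2+|f|^2\Lambda\, i\partial\db\psi .
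\]
The last term is non-negative. The left side has integral zero against
$e^\psi\Omega^2$, because $dd^c\Omega=0$. Therefore
\begin{equation}\label{coercive}
\|Df\|_\psi^2\le-2\re(Pf,f)_\psi .
\end{equation}

Suppose that $h\in L^2(\tX,e^\psi\Omega^2)$ is orthogonal to the image of $P$. It is
smooth, since $P$ is elliptic. Choose $\rho\in C_c^\infty(\RR)$ with $0\le\rho\le1$
and $\rho=1$ near $0$, and set $\rho_n=\rho(\varphi/n)$, $f_n=\rho_nh$. The forms
$d\rho_n$ and $\partial\db\rho_n$ are uniformly $O(1/n)$, and
\[
P(\rho_nf_n)=\rho_nPf_n+\Lambda\, i\bigl(\partial\rho_n\wedge\db f_n
+\partial_\psi f_n\wedge\db\rho_n+f_n\,\partial\db\rho_n\bigr).
\]
Take the product with $h$. The left side gives $0$ and the first term on the right
gives $(Pf_n,f_n)_\psi$. So \eqref{coercive} yields
\[
\|Df_n\|_\psi^2\le\frac Cn\bigl(\|Df_n\|_\psi+\|h\|_\psi\bigr)\|h\|_\psi .
\]
Hence $\|Df_n\|_\psi\to0$ and $Dh=0$. Then $|h|^2e^\psi$ is constant. It is also
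integrable and $\tX$ has infinite volume, so $h=0$.
\end{proof}

\begin{lemma}\label{estimate}
Assume that $i\partial\db\psi\ge c\,\Omega$ on an open set $U$, with $c>0$. For all
compactly supported forms $\sigma$ of type $(2,0)$ on $U$ and $\alpha$ of type
$(0,1)$ on $\tX$,
\[
\Bigl|\int\sigma\wedge\db\alpha\Bigr|
\le c^{-1/2}\,\|\db\sigma\|_{-\psi}\,\|\db\alpha\|_\psi .
\]
\end{lemma}

\begin{proof}
Apply Stokes' theorem to $e^\psi D\alpha\wedge\bar\alpha$, and then \eqref{amgm} to
$\partial_\psi\alpha$:
\[
\int e^\psi\, i\partial\db\psi\wedge i\bar\alpha\wedge\alpha
=\int e^\psi D\alpha\wedge\overline{D\alpha}
\le\|\db\alpha\|_\psi^2+\|\Lambda\partial_\psi\alpha\|_\psi^2 .
\]
The left side is at least $c\int_U|\alpha|^2e^\psi\Omega^2$. By the Cauchy--Schwarz
inequality,
\[
\Bigl|\int\sigma\wedge\db\alpha\Bigr|^2=\Bigl|\int\db\sigma\wedge\alpha\Bigr|^2
\le c^{-1}\|\db\sigma\|_{-\psi}^2
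\bigl(\|\db\alpha\|_\psi^2+\|\Lambda\partial_\psi\alpha\|_\psi^2\bigr).
\]
Replacing $\alpha$ by $\alpha+\db f$, with $f\in C_c^\infty(\tX)$, leaves $\db\alpha$
unchanged and adds $-iPf$ to $\Lambda\partial_\psi\alpha$. By Lemma~\ref{dense} the
last norm can be made arbitrarily small in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Take $\psi=F(\varphi)$ with $F(t)=\log(e^t+e^{2t})$, so that $1<F'<2$ and $F''>0$.
Then
\[
i\partial\db\psi=F'\omega+F''i\partial\varphi\wedge\db\varphi\ge0,\qquad
(i\partial\db\psi)^2=2F'F''\,i\partial\varphi\wedge\db\varphi\wedge\omega .
\]
Since $I>0$, the function $\psi$ is strictly plurisubharmonic at some point.

\smallskip
\emph{Step 1. For every large $k$ there is a holomorphic $2$-form $s\ne0$ on $\tX$
with $|s|e^{-k\psi}$ bounded.}

By Taylor's formula, that point is the centre of a coordinate ball $U$ on which
\[
i\partial\db\psi\ge c\,\Omega,\qquad \tfrac12|z|^2\le\psi-\re q\le2|z|^2,
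\]
for some $c>0$ and some holomorphic polynomial $q$. Let $\chi\in C_c^\infty(U)$ equal
$1$ near the centre, and put $\sigma_k=\chi e^{kq}dz_1\wedge dz_2$. There are
$C,\delta>0$ such that for $k\ge1$
\[
\|\sigma_k\|_{-2k\psi}^2\ge C^{-1}k^{-2},\qquad
\|\db\sigma_k\|_{-2k\psi}^2\le Ce^{-\delta k}.
\]
If the forms $\db\alpha$, with $\alpha$ compactly supported, were dense among the
$(0,2)$-forms of finite norm $\|\cdot\|_{2k\psi}$, then Lemma~\ref{estimate} for the
weight $2k\psi$ would give
$\|\sigma_k\|_{-2k\psi}\le c^{-1/2}\|\db\sigma_k\|_{-2k\psi}$. This fails for large
$k$. So there is a measurable $(2,0)$-form $s\ne0$ with $\|s\|_{-2k\psi}<\infty$ and
$\int s\wedge\db\alpha=0$ for all such $\alpha$, which means that $s$ is holomorphic.
Cover $\tX$ by the translates of finitely many coordinate balls. Since $d\psi$ is
bounded, the mean value inequality in slightly larger balls shows that
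$|s|e^{-k\psi}$ is bounded.

\smallskip
\emph{Step 2. For every large $k$ there is a holomorphic $2$-form $t\ne0$ on $\tX$
with $g^*t=\lambda t$ and $e^k\le|\lambda|\le e^{2k}$.}

The holomorphic $2$-forms with $N(s):=\sup|s|e^{-k\psi}<\infty$ form a Banach space,
which is non-zero by Step 1. As $1\le\psi\circ g-\psi\le2$, the operator $T=g^*$ on
this space satisfies $\|T\|\le e^{2k}$ and $\|T^{-1}\|\le e^{-k}$. Let $\lambda$ be a
boundary point of its spectrum. Then $e^k\le|\lambda|\le e^{2k}$. Like every boundary
point of a spectrum, $\lambda$ is an approximate eigenvalue: there are $s_n$ with
$N(s_n)=1$ and $\varepsilon_n:=N(Ts_n-\lambda s_n)\to0$.

Choose $x_n$ with $|s_n(x_n)|\ge\frac12e^{k\psi(x_n)}$, write $x_n=g^{m_n}y_n$ with
$y_n$ in the compact set $\varphi^{-1}([0,1])$, and put
$t_n=e^{-k\psi(x_n)}T^{m_n}s_n$. For all $y\in\tX$ we have
$\psi(g^{m_n}y)-\psi(x_n)\le2|\varphi(y)-\varphi(y_n)|\le2|\varphi(y)|+2$. Hence
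\[
|t_n(y_n)|\ge\tfrac12,\qquad |t_n|\le e^{2k(|\varphi|+1)},\qquad
|g^*t_n-\lambda t_n|\le\varepsilon_n\,e^{2k(|\varphi|+1)} .
\]
By Montel's theorem a subsequence of $(t_n)$ converges locally uniformly, and its
limit is the required form.

\smallskip
\emph{Step 3. The minimal model $Y$ is a Hopf surface of K\"ahler rank $1$.}

Step 2, for two distant values of $k$, provides forms $t,t'$ with multipliers
$\lambda\ne\lambda'$. They descend to $\tY$. The form $t$ is a section of $K_Y$
twisted by a flat line bundle, so $K_Y$ is numerically equivalent to a divisor
$Z\ge0$.

Every irreducible curve $C\subset Y$ has $K_Y\cdot C\ge0$. Indeed, if $C^2=0$ then
$C$ is homologous to zero over $\RR$, by (A). Otherwise $C^2<0$, and $K_Y\cdot C<0$
would make $C$ a $(-1)$-curve by adjunction. Thus
\[
-b_2(Y)=K_Y^2=K_Y\cdot Z\ge0,
\]
and $b_2(Y)=0$. If $Y$ contained no curve, $t/t'$ would be a non-constant
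holomorphic function on $\tY$ without zeros. Its logarithmic differential would be a
non-zero holomorphic $1$-form on $Y$, contrary to (A). So $Y$ is a Hopf surface,
by (C).

The direct image of $\omega$ on $Y$ is a closed positive current which is not
supported on a curve, and the same is true of its lift to the covering in (D). Hence
$\mu=0$, and Remark~\ref{hopf} applies.
\end{proof}

\section{The case $I=0$}

The next statement asks for the vanishing of $I$ for a single form, whereas
\cite{CT} assumes it for all of them.

\begin{thm}[Chiose--Toma]\label{zero}
If a class $VII$ surface $X$ carries a closed positive $(1,1)$-form $\omega\ne0$ with
$I=0$, then $\tX$ carries a non-constant pluriharmonic function $u>0$ such that
$u\circ g=\lambda u$ for some positive constant $\lambda\ne1$.
\end{thm}

\begin{proof}
By Sard's theorem we may add a constant to $\varphi$ so that $0$, and hence every
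integer $j$, is a regular value. Orient the compact hypersurface
$M_j=\{\varphi=j\}$ as the boundary of $\{\varphi<j\}$. The integrand of $I$ is
non-negative, so $d\varphi\wedge d^c\varphi\wedge dd^c\varphi=0$ everywhere. Thus
$d^c\varphi\wedge dd^c\varphi$ restricts to zero on each $M_j$.

\smallskip
\emph{Step 1. Pluriharmonic functions on $W_n=\{|\varphi|<n\}$.}

The operator $\Lambda dd^c$ is elliptic and has no term of order zero. So the
Dirichlet problem
\[
\Lambda dd^cu_n=0\ \text{ on }W_n,\qquad u_n=1\ \text{ on }M_{-n},\qquad
u_n=0\ \text{ on }M_n
\]
has a solution $u_n\ge0$, smooth up to the boundary. Along $\partial W_n$ we have
$du_n=a\,d\varphi$ for some smooth function $a$. Hence $d^cu_n$ restricts there to
$a\,d^c\varphi$, and
\[
\int_{W_n}(dd^cu_n)^2=\int_{\partial W_n}a\,d^c\varphi\wedge d(a\,d^c\varphi)
=\int_{\partial W_n}a^2\,d^c\varphi\wedge dd^c\varphi=0 .
\]
By \eqref{amgm}, $(dd^cu_n)^2$ is negative wherever $dd^cu_n\ne0$. Therefore $u_n$ is
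pluriharmonic.

\smallskip
\emph{Step 2. A non-constant positive pluriharmonic function on $\tX$.}

Fix $x_0\in M_0$. A path from $x_0$ to $g^{-1}x_0$ and its translates by
$g^{-1},g^{-2},\dots$ form a path along which $\varphi$ is bounded above and tends to
$-\infty$. So for large $n$ the component of $W_n$ containing $x_0$ reaches $M_{-n}$,
and $u_n(x_0)>0$ by the strong maximum principle. By Harnack's inequality, a
subsequence of $u_n/u_n(x_0)$ converges in $C^\infty_{\rm loc}$ to a pluriharmonic
function $v>0$ on $\tX$ with $v(x_0)=1$.

To see that $v\ne1$, put $\theta(f)=d^cf\wedge\Omega-f\,d^c\Omega$. From
$dd^c\Omega=0$ and $df\wedge d^c\Omega=-d^cf\wedge d\Omega$ we get
$d\theta(f)=dd^cf\wedge\Omega$. On $M_n$ we have $u_n=0$ and $a\le0$, while
$d^c\varphi\wedge\Omega$ is a positive volume form. Hence
\[
\int_{M_0}\theta(u_n)=\int_{M_n}\theta(u_n)=\int_{M_n}a\,d^c\varphi\wedge\Omega\le0,
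\]
and so $\int_{M_0}\theta(v)\le0$. On the other hand,
$g^*\theta(\varphi)=\theta(\varphi)+\theta(1)$ gives
\[
\int_{M_0}\theta(1)=\int_{M_1}\theta(\varphi)-\int_{M_0}\theta(\varphi)
=\int_X\omega\wedge\Omega>0 .
\]

\smallskip
\emph{Step 3. Automorphy.}

The positive pluriharmonic functions on $\tX$ with value $1$ at $x_0$ form a convex
set, which is compact for locally uniform convergence. It contains $v\ne1$, so by the
Krein--Milman theorem it has an extreme point $u\ne1$. Harnack's inequality, applied
to all the functions $u\circ g^m$ on a fixed compact set, gives a constant $C$ with
$u\circ g<Cu$ on $\tX$. Then
\[
Cu=u\circ g+(Cu-u\circ g)
\]
is a sum of two positive pluriharmonic functions, and extremality forces
$u\circ g=\lambda u$ with $\lambda>0$. If $\lambda$ were $1$, then $u$ would descend
to $X$ and be constant.
\end{proof}

\section{Corollaries and remarks}

\begin{remark}\label{foliation}
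The function $u$ of Theorem~\ref{zero} descends to $\tY$, where it remains positive
by the minimum principle. The closed holomorphic form $\partial u$ defines a possibly
singular holomorphic foliation of $Y$, tangent to the level sets of $u$. The form
\[
i\partial\db(-\log u)=u^{-2}\,i\partial u\wedge\db u
\]
is closed, positive and $g$-invariant, and it vanishes only on the proper analytic
subset $\{\partial u=0\}$. So $Y$ has K\"ahler rank $1$.
\end{remark}

\begin{cor}\label{equivalent}
For a compact non-K\"ahler surface $X$ with minimal model $Y$, the following are
equivalent:
\begin{itemize}
\item[(i)] $X$ carries a non-zero closed positive $(1,1)$-form;
\item[(ii)] $Y$ has K\"ahler rank $1$;
\item[(iii)] $X$ has K\"ahler rank $1$.
\end{itemize}
\end{cor}

\begin{proof}
Assume (i). If $X$ is elliptic, so is $Y$, and (ii) holds. Otherwise (ii) follows
from Theorem~\ref{positive} when $I>0$, and from Theorem~\ref{zero} and
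Remark~\ref{foliation} when $I=0$. Pulling back forms shows that (ii) implies (iii),
and (iii) clearly implies (i).
\end{proof}

\begin{cor}
Bimeromorphic compact complex surfaces have the same K\"ahler rank.
\end{cor}

\begin{proof}
It suffices to compare a surface with its blow-up at a point. If one of the two is
K\"ahler, so is the other \cite{BHPV}. If neither is, they have a common minimal
model and Corollary~\ref{equivalent} applies.
\end{proof}

\begin{remark}\label{convention}
Rank $1$ is sometimes defined by asking that the complement of $B(X)$ lie in a curve.
Theorems \ref{positive} and \ref{zero} hold as proved under either convention. The
two conventions could differ only through isolated zeros of $\partial u$ in
Remark~\ref{foliation}. By Brunella's theorem \cite{Br}, $Y$ is an Inoue surface in
that case, and on such a surface $B(Y)=Y$. So the conventions agree.
\end{remark}

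\end{document}
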